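\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\cG}{{\cal G}}
\newcommand{\cT}{{\cal T}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}
\title{Chiral Topcolor broken by boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a six dimensional Topcolor model, broken to QCD by boundary conditions, in which increasing the Topcolor coupling never induces a bottom condensate. Only one bulk fermion of positive chirality carries Topcolor, so that only one flavor can acquire a mass from it. Anomaly cancellation requires spectator quarks, and it gives them a hypercharge for which that flavor is the top. We analyze the ladder Schwinger-Dyson equation with running couplings for the full mass matrix, keeping every Lorentz scalar channel. For all cutoffs $3\leq\Lambda R\leq 7.3$, where the hypercharge Landau pole imposes $\Lambda R<7.42$, and for all supercritical Topcolor couplings, we prove that the pure top condensate is locally stable and has the lowest energy among color preserving solutions. Up to twice the critical coupling there are no color breaking solutions. The narrow strip between the top and bottom critical lines of earlier bulk models is thus replaced by the whole broken phase, and a strong hypercharge interaction is not needed.
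\end{abstract}

\maketitle

\section{Introduction}

Gauge interactions in extra dimensions become strong not far above the compactification scale $R^{-1}$. They have therefore been proposed~\cite{Dobrescu,ACDH} as the origin of the top quark condensate~\cite{MTY,BHL}. A model of this kind has to explain why the top quark condenses while no other fermion does. The set of parameters where this happens is called the tMAC (topped most attractive channel) region~\cite{tMAC}.

The known tMAC regions are small. With only the Standard Model (SM) interactions in the bulk there is none in six dimensions, and in eight dimensions the cutoff $\Lambda$ is confined to $\Lambda R=3.5$--$3.6$~\cite{tMAC}. Hashimoto and Hong~\cite{HH} put Topcolor, $SU(3)_1\times SU(3)_2$, in a six dimensional bulk and broke it to QCD by boundary conditions (BC's). Solving the ladder Schwinger-Dyson (SD) equation numerically in four channels, they found $\Lambda R\sim10$--$10.5$ for a ratio $g^2/g_3^2\sim4.2$--$4.6$ of the Topcolor and QCD couplings. This is just below the limit set by the hypercharge Landau pole. Fukano and Yamawaki~\cite{FY} later obtained $\Lambda R=7.8$--$11.0$ on a different orbifold, using four-fermion interactions induced by eight dimensional gluons.

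In all these models the color force is the same in the top and bottom channels, and hypercharge alone separates the two critical lines. The tMAC region is the strip between the lines. It is appreciably wide only where hypercharge is strong, which is where its one-loop running is least reliable.

The difficulty with such a $U(1)$ ``tilting'' is also known in four dimensions~\cite{CG}. One remedy is to leave $b_R$ outside Topcolor, as in Hill's original model~\cite{Hill91} and in Topcolor II~\cite{BBHK}. The $SU(3)_1^3$ anomaly then requires other right-handed triplets, which are made heavy by the sector that breaks Topcolor. The recent model of Ref.~\cite{Hill25} omits $b_R$ from the binding dynamics by assumption. When Topcolor is broken by BC's, however, there is no bulk scalar to make such triplets heavy, and they would remain available for condensation.

In this paper we adapt Hill's assignment to the bulk. In six dimensions the quartic $SU(3)$ anomaly is reducible, so the numbers of triplets of the two chiralities need not be equal. We can therefore make the weak singlet top the {\it only} topcolored fermion of its chirality. All strongly attractive channels then compete for this one field, and we show that the most attractive of them excludes the others, however small its advantage. Only the sign of the hypercharge splitting matters, and the anomaly conditions give the right sign.

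We use the same ladder approximation and running couplings as Ref.~\cite{HH}, but we treat the coupled equations of all scalar channels and compare the energies of their solutions analytically. For $3\leq\Lambda R\leq7.3$ and $g\geq g'$, where $g'$ is the $SU(3)_2$ coupling, the tMAC region is the entire broken phase. Color breaking solutions are excluded up to twice the critical value of $g^2$. Beyond that value we prove local stability against them. With the Kaluza-Klein (KK) mode counting of Ref.~\cite{HH}, the range becomes $3\leq\Lambda R\leq8$, and a half-line of couplings remains up to $\Lambda R=10$.

Section~\ref{sec2} contains the BC's and the anomaly conditions, and Sec.~\ref{sec3} the model and its running couplings. The vacuum and the tMAC region are determined in Sec.~\ref{sec4}. The limitations are discussed in Sec.~\ref{sec5}. Appendix~\ref{app-a} derives the properties of the kernels, and Appendix~\ref{app-b} proves the existence of the top solution.

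\section{Boundary conditions for chiral Topcolor}
\label{sec2}

\subsection{Fields on the square}

The extra dimensions form the chiral square~\cite{DP}, $0\leq y^5,y^6\leq L=\pi R$, with the identifications $(y,0)\equiv(0,y)$ and $(y,L)\equiv(L,y)$. Let $A_M$ and $A'_M$ be the gauge fields of $SU(3)_1$ and $SU(3)_2$. The gluon and the coloron are
\begin{align}
 G_M&=A_M\sin\theta+A'_M\cos\theta,\\
 G'_M&=A_M\cos\theta-A'_M\sin\theta,
\end{align}
with $\tan\theta=g'/g$. The gluon and the electroweak gauge fields obey the folding conditions of the chiral square. Following the mechanism of Ref.~\cite{HH}, we break Topcolor by requiring the components of $G'_M$ tangent to the edges to vanish there. Only the diagonal group $SU(3)_c$ acts on the edges and corners, and
\begin{equation}
 \frac{1}{g_3^2}=\frac{1}{g^2}+\frac{1}{g'^2}.
 \label{match}
\end{equation}

A bulk Weyl fermion $\psi_\epsilon$, with six dimensional chirality $\epsilon=\pm$, has components of both four dimensional chiralities. We say that a component has twist $m$ if
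\begin{equation}
 \psi(y,0)=i^m\psi(0,y),\qquad \psi(y,L)=i^m\psi(L,y).
\end{equation}
If $\psi_{+R}$ or $\psi_{-L}$ has twist $m$, its partner $\psi_{+L}$ or $\psi_{-R}$ has twist $m+1$~\cite{DP,HH}. We label the bulk fermion by this $m$. A zero mode requires a vanishing twist modulo 4. Thus $m=0$ gives one chiral zero mode, while $m=1$ and $m=2$ give none.

\subsection{Anomaly conditions}

We impose the consistency conditions used for the six dimensional SM~\cite{DPop,BV}. For each $SU(3)$ factor, the $SU(3)^3U(1)_Y$ anomaly and the global anomaly must vanish,
\begin{equation}
 \sum_{\rm triplets}\epsilon\,Y=0,\qquad
 \sum_{\rm triplets}\epsilon=0\pmod 6 .
 \label{anom}
\end{equation}
In addition, $\sum\epsilon=0\pmod 6$ for the weak doublets, and $\sum\epsilon=0$ for all fermions. The remaining bulk anomalies are reducible. As in Refs.~\cite{HH,DPop}, we assume that two-form fields cancel them by the Green-Schwarz mechanism~\cite{GS}, and we leave these fields out of the gap equation.

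Suppose that the topcolored fermions are $t_+$, the doublet $Q_-=(t,b)_-$, and $N$ identical weak singlets $X_-$. Equation~(\ref{anom}) becomes
\begin{equation}
 \frac23-\frac13-NY_X=0,\qquad 1-2-N=0\pmod 6 .
\end{equation}
Hence $N=5,11,\dots$, and
\begin{equation}
 0<Y_X=\frac{1}{3N}<Y_Q=\frac16 .
 \label{YX}
\end{equation}
The spectators are thus less attracted to $t_+$ than $Q_-$ is. We take $N=5$. Triplets with $Y=0$ may still be added in groups of six.

Four dimensional anomalies can also be localized at the corners~\cite{ABC}. Let $\rho_m(y^5,y^6)$ be the sum of the squared moduli of the mode functions with twist $m$, regulated by a function of the KK mass. A bulk fermion contributes the four dimensional anomaly of its SM representation, multiplied by the difference of its right- and left-handed densities,
\begin{equation}
 \epsilon\,(\rho_m-\rho_{m+1}).
 \label{local}
\end{equation}
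Complex conjugation exchanges the twists $m$ and $-m$ at fixed mass, so that $\rho_1=\rho_3$.

\section{The model}
\label{sec3}

\begin{table}[tb]
\centering
\begin{tabular}{|c|c|cccc|c|}\hline
 & No. & $SU(3)_1$ & $SU(3)_2$ & $SU(2)_W$ & $Y$ & $m$\\ \hline
 $Q_-$ & 1 & {\bf 3} & {\bf 1} & {\bf 2} & $1/6$ & 0\\
 $t_+$ & 1 & {\bf 3} & {\bf 1} & {\bf 1} & $2/3$ & 0\\ \hline
 $q_-$ & 2 & {\bf 1} & {\bf 3} & {\bf 2} & $1/6$ & 0\\
 $u_+,c_+$ & 2 & {\bf 1} & {\bf 3} & {\bf 1} & $2/3$ & 0\\
 $d_+,s_+,b_+$ & 3 & {\bf 1} & {\bf 3} & {\bf 1} & $-1/3$ & 0\\
 $l_-$ & 3 & {\bf 1} & {\bf 1} & {\bf 2} & $-1/2$ & 0\\
 $e_+,\mu_+,\tau_+$ & 3 & {\bf 1} & {\bf 1} & {\bf 1} & $-1$ & 0\\ \hline
 $X_-$ & 5 & {\bf 3} & {\bf 1} & {\bf 1} & $1/15$ & 1\\
 $X_+$ & 5 & {\bf 1} & {\bf 3} & {\bf 1} & $1/15$ & 1\\
 $S_-$ & 3 & {\bf 3} & {\bf 1} & {\bf 1} & $0$ & 1\\
 $S'_-$ & 3 & {\bf 3} & {\bf 1} & {\bf 1} & $0$ & 2\\ \hline
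\end{tabular}
\caption{Charged bulk fermions, with their multiplicities and twists.\label{tab1}}
\end{table}

The fermions are listed in Table~\ref{tab1}. Their zero modes are exactly the three SM generations. The fields $X_+$ cancel the anomaly of $b_+$. The fields $S_-$ and $S'_-$ slow down the running of $g$, as the vector-like fermions do in Ref.~\cite{HH}.

Let us check the anomalies. For $SU(3)_1$ the two sums in Eq.~(\ref{anom}) are $0$ and $-12$. For $SU(3)_2$ the two complete generations drop out, and the sums are $-\frac13+\frac5{15}=0$ and $1+5=6$. The weak doublets give $-12$. The gravitational condition requires 21 gauge singlets of positive chirality, which play no role below.

The localized anomalies (\ref{local}) cancel in three separate groups. The fields with $m=0$ give $\rho_0-\rho_1$ times the SM anomaly, which is zero. The fields $X_+$ and $X_-$ cancel each other, because only $SU(3)_c$ acts at the corners. Finally, $S_-$ and $S'_-$ give a multiple of $(\rho_1-\rho_2)+(\rho_2-\rho_3)=0$.

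Above $R^{-1}$ we run the couplings in the truncated KK effective theory~\cite{DDG,HH},
\begin{equation}
 (4\pi)^2\mu\frac{dg_i}{d\mu}=\frac{\pi(\mu R)^2}{n}\,b_i\,g_i^3 ,
 \label{rge}
\end{equation}
where $i=1,2,Y$ refers to $SU(3)_1$, $SU(3)_2$ and $U(1)_Y$. The chiral square has $n=4$. Reference~\cite{HH} imposes further conditions on the normal derivatives and uses $n=8$. We keep both values, so that the models can be compared under equal assumptions.

A bulk $SU(3)$ gauge field contributes $-10$ to $b_i$, and a Weyl triplet contributes $2/3$. Each $SU(3)$ has 14 triplets. Counting one composite Higgs doublet as in Ref.~\cite{HH}, we find
\begin{equation}
 b_1=b_2=-\frac23,\qquad
 b_Y=\frac{40}{3}+\frac16+\frac{8}{45}=\frac{1231}{90}.
\end{equation}
With $s=(\mu R)^2$ and $\alpha_i=g_i^2/4\pi$, the solution of Eq.~(\ref{rge}) is
\begin{equation}
 w_i(s)\equiv\frac{\alpha_i(\mu)}{32}
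 =\left[\frac{32}{\alpha_i(R^{-1})}-\frac{8b_i}{n}(s-1)\right]^{-1}.
 \label{w}
\end{equation}
In the notation of Ref.~\cite{HH}, $w_i=\hat g_i^2\Omega_{\rm NDA}/s$, where $\hat g_i^2=\pi^2s\,g_i^2$ and $\Omega_{\rm NDA}=1/(128\pi^3)$.

The parameters of the model are $\Lambda R$ and
\begin{equation}
 r\equiv g^2(R^{-1})/g_3^2(R^{-1}).
\end{equation}
Equation~(\ref{match}) gives $\alpha_1=r\alpha_3$ and $\alpha_2=r\alpha_3/(r-1)$ at $R^{-1}$, so $g\geq g'$ means $r\geq2$. We take $R^{-1}=10$ TeV and the inputs of Refs.~\cite{HH,tMAC},
\begin{equation}
 \alpha_3(R^{-1})=0.07264,\qquad \alpha_Y(R^{-1})=0.010724 .
 \label{input}
\end{equation}
The SD equation involves the couplings up to $\mu^2=2\Lambda^2$, which must lie below the Landau pole of $w_Y$. This requires $\Lambda R<7.42$ for $n=4$ and $\Lambda R<10.47$ for $n=8$, up to rounding. We always assume that the pole is avoided.

\section{Analysis of the ladder SD equation}
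\label{sec4}

\subsection{The equation for the mass matrix}

Charge conjugation preserves chirality in six dimensions, and a scalar bilinear joins opposite chiralities. We collect all fermions and their conjugates into $\Psi_\pm=(\psi_\pm,\psi_\pm^c)$, on which the generators act as $\cT={\rm diag}(T,-T^*)$. The general scalar self-energy is $\bar\Psi_-B\Psi_++{\rm h.c.}$ The matrix $B$ includes flavor mixing, diquark and leptoquark entries.

We set $R=1$ and $z=\Lambda^2$, and denote the squared Euclidean momenta by $x,y\in[1,z]$. As in Ref.~\cite{HH}, we use the Landau gauge and evaluate the couplings at $s=x+y$. The wave function correction then vanishes upon angular integration~\cite{HTY}, whatever its flavor structure. The ladder equation is
\begin{equation}
 B(x)=\sum_{i,a}\int_1^z\!dy\,y^2\,k_i(x,y)\,
 \cT^a_{i-}\Phi(y)\cT^a_{i+},
 \label{sd}
\end{equation}
where
\begin{align}
 \Phi(y)&=B\,(y+B^\dagger B)^{-1}=(y+BB^\dagger)^{-1}B,\\
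 k_i(x,y)&=5K(x,y)\,w_i(x+y),\\
 K(x,y)&=K(y,x)=\frac1x\left(1-\frac{y}{3x}\right)\quad(x\geq y).
\end{align}
The group $SU(2)_W$ does not contribute, since it acts trivially on $\Psi_+$. For a single channel, Eq.~(\ref{sd}) is the equation of Ref.~\cite{HH}. Every solution is continuous because $\Phi$ is bounded.

The vacuum is the solution with the lowest value of the effective potential for composite operators~\cite{CJT}. On a solution this potential is, up to a positive factor,
\begin{equation}
 E=\int_1^z\!dx\,x^2\tr\left[\frac{B^\dagger B}{x+B^\dagger B}
 -\ln\left(1+\frac{B^\dagger B}{x}\right)\right].
 \label{E}
\end{equation}
In particular, $E<0$ for every nonzero solution.

Let $\cG_i$ be the operator on $L^2[1,z]$ with kernel $\sqrt{xy}\,k_i(x,y)$. This kernel is symmetric and pointwise positive. We show in Appendix~\ref{app-a} that $\cG_i\geq0$ as an operator as well. For matrices we use the norm $|B|^2=\tr B^\dagger B$. In terms of $u=x^{1/2}B$ and $v=x^{3/2}\Phi$, Eq.~(\ref{sd}) reads
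\begin{equation}
 u_\sigma=\cG_\sigma v_\sigma,\qquad
 \cG_\sigma=C_1^\sigma\cG_1+C_2^\sigma\cG_2+C_Y^\sigma\cG_Y ,
 \label{uv}
\end{equation}
where the channel $\sigma$ specifies a pair of multiplets and an irreducible representation in their product.

The coefficient $C^\sigma_{1}$ or $C^\sigma_2$ vanishes unless both fermions are charged under that $SU(3)$. If they are, it equals
\begin{equation}
 \frac43,\ -\frac16,\ \frac23,\ -\frac13
 \quad\mbox{for}\quad{\bf 1},\ {\bf 8},\ \bar{\bf 3},\ {\bf 6}
 \label{casimir}
\end{equation}
and their conjugates. The hypercharge coefficient is $Y_+Y_-$ for a fermion and an antifermion, and $-Y_+Y_-$ for two fermions. Table~\ref{tab1} gives $|C_Y^\sigma|\leq1/9$ if both fermions are colored, and $|C_Y^\sigma|\leq1/2$ in general.

The top, charm and lepton channels have
\begin{gather}
 \cG_t=\tfrac43\cG_1+\tfrac19\cG_Y,\qquad
 \cG_c=\tfrac43\cG_2+\tfrac19\cG_Y,\nonumber\\
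 \cG_\ell=\tfrac12\cG_Y .
\end{gather}
We call their largest eigenvalues $\lambda_t$, $\lambda_c$ and $\lambda_\ell$. Since $\cG_i\geq0$, a channel of two topcolored fermions obeys $\cG_\sigma\leq\cG_t$. Every other channel obeys $\cG_\sigma\leq\cG_c$ or $\cG_\sigma\leq\cG_\ell$.

\subsection{The vacuum}

For $\lambda_t>1$ the single channel equation
\begin{equation}
 B_t(x)=\int_1^z\!dy\,y^2k_t(x,y)\frac{B_t(y)}{y+B_t^2(y)},
 \label{top}
\end{equation}
with $k_t=\frac43k_1+\frac19k_Y$, has a positive solution (Appendix~\ref{app-b}). Placing it in the color singlet $\bar t_-t_+$ entry and its conjugate gives a solution of Eq.~(\ref{sd}), which we call the top solution. We now prove the following statements.

{\it Suppose that $\lambda_c\leq1$ and $\lambda_\ell\leq1$.
\begin{itemize}
\item[(i)] For $\lambda_t\leq1$ the only solution of Eq.~(\ref{sd}) is $B=0$.
\item[(ii)] For every $\lambda_t>1$ the top solution has strictly lower energy than any other color preserving solution, apart from its own electroweak rotations.
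\item[(iii)] For $\lambda_t<2$ every solution preserves color.
\item[(iv)] For every $\lambda_t>1$ the top solution has no unstable scalar channel: the linearization of the right-hand side of Eq.~(\ref{sd}) around it has no eigenvalue above one.
\end{itemize}}

The hypothesis is necessary. If $\lambda_c>1$ or $\lambda_\ell>1$, Appendix~\ref{app-b} gives a charm or lepton solution. It involves different fields, so adding it to the top solution lowers $E$.

We use Jentzsch's theorem~\cite{Jentzsch}. For a continuous, symmetric and strictly positive kernel on a compact interval, the operator norm is a simple eigenvalue with a positive eigenfunction, and no other eigenvalue has a positive eigenfunction. It follows that the norm increases strictly when the kernel is increased pointwise.

{\it Subcritical channels.} Let $\Pi$ project onto a set of multiplets in $\Psi_+$, all of whose channels have $\cG_\sigma\leq1$. From $u=(1+BB^\dagger/x)v$ we obtain
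\begin{equation}
 \langle v\Pi,u\Pi\rangle=\|v\Pi\|^2+\|x^{-1/2}B^\dagger v\Pi\|^2 .
\end{equation}
By Eq.~(\ref{uv}), the left-hand side is at most $\|v\Pi\|^2$. Hence $B^\dagger v\Pi=0$. This gives $\Pi B^\dagger(x+BB^\dagger)^{-1}B\Pi=0$, and so $B\Pi=0$. The same argument for $B^\dagger$ applies to multiplets in $\Psi_-$.

For $\lambda_t\leq1$ we may take $\Pi=1$, which proves (i). For any $\lambda_t$ we may take all the fermions without Topcolor. Thus {\it every} solution connects $t_+$ only with $Q_-$, $X_-$, $S_-$ and $S'_-$, conjugates included. We refer to these entries as the Topcolor block. In particular, $b_+$ has no mass term in any solution.

{\it Competition for $t_+$.} A color preserving solution is now a single column $B_j(x)$ times the unit color matrix, together with its charge conjugate. The values $j=1,2$ label the components of $Q_-$, and $j=3,\dots,13$ label the spectators. Define
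\begin{equation}
 \Sigma^2=\sum_j|B_j|^2,\quad
 M=\frac{x}{x+\Sigma^2},\quad M_t=\frac{x}{x+B_t^2}.
\end{equation}
The SD equation becomes
\begin{equation}
 u_j=\cG_{(j)}v_j,\quad v_j=Mu_j,\quad
 \cG_{(j)}=\tfrac43\cG_1+\tfrac23Y_j\cG_Y ,
\end{equation}
and $\cG_{(j)}\geq0$ because $Y_j\geq0$.

Let $\theta_j=\|M_t^{1/2}\cG_{(j)}M_t^{1/2}\|$. By Eq.~(\ref{top}), the positive function $(xM_t)^{1/2}B_t$ is an eigenfunction of $M_t^{1/2}\cG_tM_t^{1/2}$ with eigenvalue one. Jentzsch's theorem gives $\theta_1=\theta_2=1$. The spectators have $0\leq Y_j<1/6$, so their kernels are positive and strictly smaller. Thus $\theta_j<1$ for $j\geq3$. Since $\theta_j=\|M_t^{1/2}\cG_{(j)}^{1/2}\|^2$, we find
\begin{align}
 \langle u_j,M_tu_j\rangle
 &=\|M_t^{1/2}\cG_{(j)}^{1/2}\,\cG_{(j)}^{1/2}v_j\|^2\nonumber\\
 &\leq\theta_j\langle v_j,\cG_{(j)}v_j\rangle
 =\theta_j\langle u_j,Mu_j\rangle .
 \label{key}
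\end{align}

Dropping the factor 6 from color and charge conjugation, we can write the energy (\ref{E}) as
\begin{equation}
 E=\sum_j\langle u_j,Mu_j\rangle-\int_1^z\!dx\,x^2\ln\left(1+\frac{\Sigma^2}{x}\right).
\end{equation}
The logarithm is strictly concave, so
\begin{equation}
 \ln\left(1+\frac{\Sigma^2}{x}\right)\leq
 \ln\left(1+\frac{B_t^2}{x}\right)+\frac{\Sigma^2-B_t^2}{x+B_t^2},
\end{equation}
with equality only at $\Sigma=B_t$. When we insert this into $E$, the terms without $\Sigma$ add up to the energy $E_t$ of the top solution. The term with $\Sigma^2$ gives $-\sum_j\langle u_j,M_tu_j\rangle$. Using Eq.~(\ref{key}), we arrive at
\begin{equation}
 E-E_t\geq\sum_j(1-\theta_j)\langle u_j,Mu_j\rangle\geq0 .
 \label{gap}
\end{equation}

Equality $E=E_t$ requires $\Sigma=B_t$, and $u_j=0$ for all spectators. The simplicity of the largest eigenvalue then gives $(B_1,B_2)=B_t(x)\,e$ with a constant unit vector $e$. This is an $SU(2)_W$ rotation of the top solution, which proves (ii). It also shows that the positive solution of Eq.~(\ref{top}) is unique. The use of concavity resembles the treatment of sublinear elliptic equations~\cite{BO}. No expansion in $B$ has been made.

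{\it Colored channels.} Let $\lambda_t<2$. Then $\|\cG_1\|<3/2$, while $\lambda_\ell\leq1$ gives $\|\cG_Y\|\leq2$. In the Topcolor block $0\leq Y_+Y_-\leq1/9$. The two terms of $\cG_\sigma$ therefore have opposite signs in the octet and antitriplet channels. From Eq.~(\ref{casimir}),
\begin{align}
 \|\cG_{\bf 8}\|,\ \|\cG_{\bar{\bf 3}}\|
 &\leq\max\left(\tfrac23\|\cG_1\|,\tfrac19\|\cG_Y\|\right)<1,\nonumber\\
 \|\cG_{\bf 6}\|&\leq\tfrac13\|\cG_1\|+\tfrac19\|\cG_Y\|<1 .
 \label{colored}
\end{align}

We also need the inequality
\begin{equation}
 |\Phi(B)-\Phi(B')|\leq|B-B'|/x .
 \label{lip}
\end{equation}
To derive it, let $H$ be the Hermitian matrix with off-diagonal blocks $B$ and $B^\dagger$, and let $h(\xi)=\xi/(x+\xi^2)$. The blocks of $h(H)$ are $\Phi$ and $\Phi^\dagger$. Between eigenvectors of $H$ and $H'$ with eigenvalues $\xi$ and $\xi'$, the matrix elements of $h(H)-h(H')$ and $H-H'$ are $h(\xi)-h(\xi')$ and $\xi-\xi'$ times the same overlap. Since $|dh/d\xi|\leq1/x$, summing the squares gives Eq.~(\ref{lip}).

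Now split a solution into its color singlet part $B_0$ and the orthogonal remainder $B_\perp$. Because $\Phi(B_0)$ is a singlet, Eq.~(\ref{lip}) implies $\|v_\perp\|\leq\|u_\perp\|$. Equations (\ref{uv}) and (\ref{colored}) give $\|u_\perp\|\leq\eta\|v_\perp\|$ with $\eta<1$. Hence $B_\perp=0$, which proves (iii).

{\it Local stability.} The linearization around the top solution does not mix the Topcolor block with the other entries. Outside the block, each entry of $\delta v$ equals that of $\delta u$ multiplied by $1$ or $M_t$. The eigenvalues there are at most $\max(\lambda_c,\lambda_\ell)\leq1$.

Inside the block, write $B=B_tU$ with $U^\dagger U=1$. Decompose $\delta B=U(a+ia')+D$, where $a$ and $a'$ are Hermitian and $U^\dagger D=0$. Differentiating $\Phi$ gives
\begin{equation}
 \delta\Phi=\frac{1}{y+B_t^2}
 \left[\frac{y-B_t^2}{y+B_t^2}\,Ua+iUa'+D\right],
\end{equation}
so that $|\delta\Phi|\leq|\delta B|/(y+B_t^2)$. Every channel in the block satisfies $|\sum_iC_i^\sigma k_i|\leq k_t$ pointwise. By Eq.~(\ref{top}), the linearized map therefore does not increase $\max_x|\delta B(x)|/B_t(x)$. Its eigenvalues have modulus at most one, which proves (iv).

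Finally, the transition at $\lambda_t=1$ is continuous. The relation $\theta_1=1$ implies $\min M_t\leq1/\lambda_t\leq\max M_t$. There is thus a point $x_0\in[1,z]$ at which
\begin{equation}
 B_t^2(x_0)=(\lambda_t-1)\,x_0 .
 \label{onset}
\end{equation}
Moreover, Eq.~(\ref{top}) gives $\max B_t/\min B_t\leq\max k_t/\min k_t$. Hence $B_t$ vanishes uniformly like $\sqrt{\lambda_t-1}$.

\subsection{The tMAC region}

\begin{table}[tb]
\centering
\begin{tabular}{|ccc|cc|cc|}\hline
 $n$ & $\Lambda R$ & $r$ & $\|\cG_Y\|$ & $\|\cG_2\|$ & $\lambda_\ell$ & $\lambda_c$\\ \hline
 4 & 7.3 & 2 & 1.14 & 0.547 & 0.57 & 0.86\\
 8 & 8 & 2 & 0.12 & 0.694 & 0.06 & 0.94\\
 8 & 10 & 5 & 0.78 & 0.679 & 0.39 & 0.993\\ \hline
\end{tabular}
\caption{Upper bounds from Eq.~(\ref{upper}). Each row also holds for every smaller $\Lambda R$ and every larger $r$.\label{tab2}}
\end{table}

\begin{table}[tb]
\centering
\begin{tabular}{|c|cc|cc|}\hline
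 $\Lambda R$ & $5J_0/(z-1)$ & $J_1/J_0$ & $r_c\ (n=4)$ & $r_c\ (n=8)$\\ \hline
 3 & 23.56 & 10.13 & 16--23 & 15--17.5\\
 5 & 67.20 & 26.71 & 5.9--8.0 & 5.5--6.1\\
 7 & 131.7 & 51.74 & 2.9--4.1 & 2.8--3.2\\
 10 & 268.1 & 105.1 & & 1.2--1.6\\ \hline
\end{tabular}
\caption{Intervals containing the critical ratio $r_c$. At the lower end Eq.~(\ref{upper}) gives $\lambda_t<1$, and at the upper end Eq.~(\ref{lower}) gives $\lambda_t>1$. The empty entry lies beyond the Landau pole.\label{tab3}}
\end{table}

The tMAC condition has been reduced to
\begin{equation}
 \lambda_t>1,\qquad\lambda_c\leq1,\qquad\lambda_\ell\leq1 .
 \label{tmac}
\end{equation}
No condition arises from the bottom quark or the spectators. All three eigenvalues are nondecreasing in $\Lambda$. As functions of $r$, $\lambda_t$ increases continuously and strictly, $\lambda_c$ decreases, and $\lambda_\ell$ is constant. Once Eq.~(\ref{tmac}) holds at some $r$, it therefore holds at every larger $r$.

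To locate the region we use two bounds from Appendix~\ref{app-a},
\begin{align}
 \|\cG_i\|&\leq\frac{5\sqrt{11}}{6}\,z
 \left[\frac{76\,w_i^2(0)+89\,w_i^2(2z)}{165}\right]^{1/2},
 \label{upper}\\
 \|\cG_i\|&\geq\frac{5J_0}{z-1}\,w_i(J_1/J_0),
 \label{lower}
\end{align}
where $J_0$ and $J_1$ are the elementary functions in Eqs.~(\ref{J0}) and (\ref{J1}). We combine them with
\begin{equation}
 \tfrac43\|\cG_1\|\leq\lambda_t\leq\tfrac43\|\cG_1\|+\tfrac19\|\cG_Y\|,
\end{equation}
the analogous upper bound on $\lambda_c$, and $\lambda_\ell=\frac12\|\cG_Y\|$. Substituting Eqs.~(\ref{w}) and (\ref{input}) gives Tables~\ref{tab2} and \ref{tab3}, where $r_c$ is defined by $\lambda_t=1$.

Consider $n=4$ and $3\leq\Lambda R\leq7.3$. By Table~\ref{tab2}, the charm and lepton channels are subcritical for all $r\geq2$. At $r=2$ we have $\lambda_t=\lambda_c<1$, because $b_1=b_2$. At $r=23$ we have $\lambda_t>1$ by Table~\ref{tab3}. There is thus a unique $r_c(\Lambda)$ between 2 and 23, and the phase diagram is
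\begin{equation}
 \begin{array}{ll}
 2\leq r\leq r_c(\Lambda): & \mbox{no condensation},\\[1mm]
 r>r_c(\Lambda): & \mbox{only the top condenses}.
 \end{array}
 \label{result}
\end{equation}
For $n=8$ the same holds for $3\leq\Lambda R\leq8$. For $8\leq\Lambda R\leq10$ the tMAC region then contains all $r\geq5$.

By Eq.~(\ref{w}), $k_t/r$ decreases pointwise with $r$. Hence $\lambda_t<r/r_c$ in the broken phase. Statement (iii) thus applies at least for $r_c<r\leq2r_c$, where the top solution is the lowest of {\it all} solutions. For $\lambda_t\geq2$, Eq.~(\ref{result}) is meant in the sense of (ii) and (iv).

Let us compare with Ref.~\cite{HH}. Its model with five vector-like fermions has the same $b_1$ as ours. For $n=8$ and $\Lambda R=10.4$, Eq.~(\ref{lower}) gives $r_c<1.42$. This agrees with the tMAC region at $r\sim1.3$--$1.4$ found numerically there.

In that model, for any number of vector-like fermions, the bottom channel has $\cG_b=\cG_t-\frac16\cG_Y$. If this channel is subcritical, then
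\begin{equation}
 \lambda_t\leq1+\tfrac16\|\cG_Y\| .
\end{equation}
At $\Lambda R=5$, with $n=8$ and $b_Y=27/2$, Eq.~(\ref{upper}) gives $\|\cG_Y\|<0.03$. The tMAC region is therefore contained in $1<\lambda_t<1.005$. In the present model, for the same cutoff and mode counting, it contains all of $1<\lambda_t<2$. These values are attained, since Eq.~(\ref{lower}) gives $\lambda_t>2$ at $r=16$. The allowed range of $\lambda_t$ is thus more than 200 times wider, even if we count only the part covered by (iii).

\section{Summary and discussions}
\label{sec5}

We have constructed a bulk Topcolor model in which $t_+$ is the only topcolored fermion of positive chirality. The irreducible, global and localized gauge anomalies cancel, and the BC's remove the zero modes of all exotic quarks. The bottom channel feels no Topcolor force. The spectator channels do, but Eq.~(\ref{gap}) excludes them from the vacuum even when they are far above their own critical couplings. The result is the phase diagram (\ref{result}). It holds from $\Lambda R=3$ to within two percent of the limit set by the Landau pole. The price is 16 exotic Weyl triplets, compared with 6 to 10 in Ref.~\cite{HH}.

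Our proofs concern Eq.~(\ref{sd}), which shares the approximations of Ref.~\cite{HH}. These are the ladder truncation, one-loop running, a sharp cutoff, and mass functions that are homogeneous six dimensional scalars. The compactification enters only through the infrared cutoff and the mode counting, so the values of $r_c$ are less reliable toward $\Lambda R=3$. The twists of the spectators were not used to suppress their condensation with $t_+$, although they forbid a constant expectation value of those bilinears. For $\lambda_t\geq2$ we have not excluded a distant color breaking solution of lower energy.

Selecting the top channel does not settle the other problems of top condensation. By Eq.~(\ref{onset}), a top mass far below $R^{-1}$ still requires $r$ to be close to $r_c$. The light fermion masses need additional operators, and the lightest exotic quark is stable. We have also not derived the observed Higgs mass. A known way to obtain a light Higgs boson is a top seesaw with a dynamical mass of several TeV~\cite{CDG}. Since a large dynamical mass does not induce a bottom condensate here, it would be worthwhile to look for such an extension.

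\appendix

\section{Properties of the kernels}
\label{app-a}

We first show that $\cG_i\geq0$. The function $K(p^2,q^2)$ is the six dimensional angular average~\cite{HTY} of
\begin{equation}
 \frac{1}{(p-q)^2}=\int_0^\infty\!d\tau\,e^{-\tau(p-q)^2}.
\end{equation}
A Gaussian has a positive Fourier transform, so $K$ is a positive semidefinite kernel. By Eq.~(\ref{w}), $1/w_i$ is linear in its argument. Hence $1/w_i(x+y)=d(x)+d(y)$, where $d(x)=1/[2w_i(2x)]$ is positive below the Landau pole. It follows that
\begin{equation}
 \sqrt{xy}\,k_i(x,y)=5\int_0^\infty\!d\tau\,f_\tau(x)K(x,y)f_\tau(y),
\end{equation}
with $f_\tau(x)=\sqrt x\,e^{-\tau d(x)}$. Each integrand is positive semidefinite. Therefore $\cG_i\geq0$ for either sign of $b_i$.

For the upper bound we use the Hilbert-Schmidt norm and enlarge the domain to $[0,z]^2$,
\begin{equation}
 \|\cG_i\|^2\leq25\int_0^z\!\!\int_0^z\!dx\,dy\;xy\,K^2\,w_i^2(x+y).
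\end{equation}
Here $1/w_i$ must be positive on $[0,2z]$, as it is in all our applications. The function $w_i^2$ is then convex, so
\begin{equation}
 w_i^2(s)\leq\left(1-\frac{s}{2z}\right)w_i^2(0)+\frac{s}{2z}\,w_i^2(2z).
\end{equation}
Setting $y=tx$ for $y<x$, we find
\begin{align}
 \iint xy\,K^2&=z^2\int_0^1\!dt\,t\left(1-\tfrac t3\right)^2=\frac{11}{36}z^2,\\
 \iint xy\,(x+y)K^2&=\frac{2z^3}{3}\int_0^1\!dt\,t(1+t)\left(1-\tfrac t3\right)^2\nonumber\\
 &=\frac{89}{270}z^3 .
\end{align}
The weighted mean of $s/2z$ is $89/165$, which gives Eq.~(\ref{upper}).

For the lower bound we take a constant trial function on $[1,z]$,
\begin{equation}
 \|\cG_i\|\geq\frac{5}{z-1}\int_1^z\!\!\int_1^z\!dx\,dy\,\sqrt{xy}\,K\,w_i(x+y).
\end{equation}
Since $w_i$ is convex, Jensen's inequality gives Eq.~(\ref{lower}) with
\begin{align}
 J_p&\equiv\int_1^z\!\!\int_1^z\!dx\,dy\,\sqrt{xy}\,K\,(x+y)^p\nonumber\\
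 &=2\int_1^z\!dx\,x^{p+1}\!\int_{1/x}^1\!dt\,\sqrt t\left(1-\tfrac t3\right)(1+t)^p .
\end{align}
In terms of $\Lambda=\sqrt z$ these integrals are
\begin{align}
 J_0&=\frac{8}{15}\left(\Lambda^4-5\Lambda+5-\frac1\Lambda\right),
 \label{J0}\\
 J_1&=\frac{176}{315}(\Lambda^6-1)-\frac89(\Lambda^3-1)\nonumber\\
 &\quad-\frac{16}{15}(\Lambda-1)+\frac{8}{21}\left(1-\frac1\Lambda\right).
 \label{J1}
\end{align}

\section{Existence of the top solution}
\label{app-b}

Fixed point arguments for a single channel gap equation are known. Reference~\cite{Roberts} gives one for four dimensional QCD, with the threshold also set by the largest eigenvalue. We include a short proof for the present kernel.

Let $\lambda_t>1$, and let $F$ be the map defined by the right-hand side of Eq.~(\ref{top}). Jentzsch's theorem provides a continuous $\varphi>0$ with
\begin{equation}
 \int_1^z\!dy\,y\,k_t(x,y)\varphi(y)=\lambda_t\varphi(x).
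\end{equation}
For $f\geq0$ we have $f/(y+f^2)\leq1/(2\sqrt y)$, and hence
\begin{equation}
 Ff\leq C\equiv\frac12\max_x\int_1^z\!dy\,y^{3/2}k_t(x,y).
\end{equation}
Choose $f_0$ to be a positive multiple of $\varphi$, small enough that $f_0\leq C$, $Cf_0\leq1$ and $f_0^2\leq\lambda_t-1$. For $f_0\leq f\leq C$ and $y\geq1$,
\begin{equation}
 \frac{f}{y+f^2}-\frac{f_0}{y+f_0^2}
 =\frac{(f-f_0)(y-ff_0)}{(y+f^2)(y+f_0^2)}\geq0 .
\end{equation}
Also $y+f_0^2\leq\lambda_ty$, so $Ff\geq Ff_0\geq f_0$.

Thus $F$ maps the closed convex set $\{f_0\leq f\leq C\}$ of continuous functions into itself. The map is continuous, and its image is equicontinuous because $k_t$ is uniformly continuous. Schauder's theorem gives a fixed point $B_t\geq f_0>0$. Only the continuity and positivity of the symmetric kernel were used, so the proof also applies to the charm and lepton channels.

\begin{thebibliography}{99}
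\bibitem{Dobrescu} B.~A.~Dobrescu, Phys. Lett. B {\bf 461}, 99 (1999).
\bibitem{ACDH} N.~Arkani-Hamed, H.-C.~Cheng, B.~A.~Dobrescu and L.~J.~Hall, Phys. Rev. D {\bf 62}, 096006 (2000).
\bibitem{MTY} V.~A.~Miransky, M.~Tanabashi and K.~Yamawaki, Phys. Lett. B {\bf 221}, 177 (1989).
\bibitem{BHL} W.~A.~Bardeen, C.~T.~Hill and M.~Lindner, Phys. Rev. D {\bf 41}, 1647 (1990).
\bibitem{tMAC} M.~Hashimoto, M.~Tanabashi and K.~Yamawaki, ``Topped MAC with extra dimensions?,'' hep-ph/0311165.
\bibitem{HH} M.~Hashimoto and D.~K.~Hong, ``Topcolor breaking through boundary conditions,'' hep-ph/0409223.
\bibitem{FY} H.~Fukano and K.~Yamawaki, ``Top mode standard model in six dimensions,'' hep-ph/0508065.
\bibitem{CG} R.~S.~Chivukula and H.~Georgi, ``Large-$N$ and vacuum alignment in topcolor models,'' hep-ph/9805478.
\bibitem{Hill91} C.~T.~Hill, Phys. Lett. B {\bf 266}, 419 (1991).
\bibitem{BBHK} G.~Buchalla, G.~Burdman, C.~T.~Hill and D.~Kominis, Phys. Rev. D {\bf 53}, 5185 (1996); C.~T.~Hill, hep-ph/9702320.
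\bibitem{Hill25} C.~T.~Hill, ``Natural top quark condensation (a redux),'' arXiv:2503.21518.
\bibitem{DP} B.~A.~Dobrescu and E.~Pont\'on, JHEP {\bf 03}, 071 (2004).
\bibitem{DPop} B.~A.~Dobrescu and E.~Poppitz, ``Number of fermion generations derived from anomaly cancellation,'' hep-ph/0102010.
\bibitem{BV} M.~Bershadsky and C.~Vafa, hep-th/9703167.
\bibitem{GS} M.~B.~Green and J.~H.~Schwarz, Phys. Lett. B {\bf 149}, 117 (1984); A.~Sagnotti, Phys. Lett. B {\bf 294}, 196 (1992).
\bibitem{ABC} T.~Asaka, W.~Buchm\"uller and L.~Covi, Nucl. Phys. B {\bf 648}, 231 (2003).
\bibitem{DDG} K.~R.~Dienes, E.~Dudas and T.~Gherghetta, Nucl. Phys. B {\bf 537}, 47 (1999).
\bibitem{HTY} M.~Hashimoto, M.~Tanabashi and K.~Yamawaki, ``Top mode standard model with extra dimensions,'' hep-ph/0010260.
\bibitem{CJT} J.~M.~Cornwall, R.~Jackiw and E.~Tomboulis, Phys. Rev. D {\bf 10}, 2428 (1974).
\bibitem{Jentzsch} R.~Jentzsch, J. Reine Angew. Math. {\bf 141}, 235 (1912).
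\bibitem{BO} H.~Brezis and L.~Oswald, Nonlinear Anal. {\bf 10}, 55 (1986).
\bibitem{CDG} H.-C.~Cheng, B.~A.~Dobrescu and J.~Gu, arXiv:1311.5928.
\bibitem{Roberts} A.~Roberts, ``Existence of decreasing Nambu solutions to the rainbow-ladder gap equation of QCD by cone compression,'' arXiv:2601.11752.
\end{thebibliography}

\end{document}
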